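\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{On maximal dissipation of energy for weak solutions of the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the dissipative solution of the Camassa-Holm equation is selected by maximal dissipation. Among all weak solutions with a given datum $u_0\in H^1(\R)$, it is the unique minimizer of $\int_0^Te^{-\lambda t}\|u(t)\|_{H^1}^2dt$ whenever $\lambda+1/T\ge C_*\|u_0\|_{H^1}$. This range is optimal up to the absolute constant $C_*$. The integration in time is needed: we show by examples that the energy need not be minimal pointwise, even for short times, and that the comparison of right derivatives alone does not give uniqueness. The proofs use a Lagrangian description of arbitrary weak solutions, which yields a representation formula for measures of accretion and dissipation in space-time.
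\end{abstract}
{\bf MSC Classification 2020:} 35Q35, 35L65, 37K10

\section{Introduction}
The Camassa-Holm equation \cite{CH},
\[
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},
\]
describes waves on shallow water. Its smooth solutions may break in finite time, in the sense that $u$ stays bounded while $u_x$ does not \cite{CE}. To continue them past this time one uses the nonlocal form
\begin{equation}\label{CH}
u_t+(u^2/2)_x+P_x=0,\qquad P=G*\left(u^2+\tfrac12u_x^2\right),\qquad G(x)=\tfrac12e^{-|x|},
\end{equation}
which makes sense as long as the energy
\[
E_u(t):=\int_\R\left(u^2+u_x^2\right)(t,x)\,dx
\]
is bounded. We omit the customary factor $1/2$ from the energy.

\begin{definition}[Weak and dissipative solutions]
A \emph{weak solution} with datum $u_0\in H^1(\R)$ is a function $u\in C([0,\infty)\times\R)\cap L^\infty([0,\infty),H^1(\R))$ which solves \eqref{CH} in distributions and satisfies $u(0,\cdot)=u_0$. It is \emph{dissipative} if $u_x\le C(1+1/t)$ for some constant $C$ and $E_u(t)\le E_u(0)$ for all $t>0$.
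\end{definition}

Xin and Zhang \cite{XZ} proved that a dissipative solution exists for every $u_0\in H^1(\R)$. Semigroups of such solutions were constructed in \cite{BC2,HR}, and uniqueness was proved by Jamr\'oz \cite{J3}; see also Grunert \cite{Gr}. There are many other weak solutions, among them the conservative ones \cite{BC,BCZ} and the intermediate ones of \cite{GHR}. A peakon-antipeakon pair can be created at any point of space-time, so even the zero datum has infinitely many weak solutions.

Dafermos \cite{D1,D3} proposed to resolve nonuniqueness of this kind by choosing the solution which loses energy fastest. For the Hunter-Saxton equation, Cie\'slak and Jamr\'oz \cite{CJ} showed that the dissipative solution has the least energy at every time. Jamr\'oz \cite{J1,J2} asked whether maximal dissipation also selects the dissipative solution of \eqref{CH}. The closest result known to us is in \cite{J2}: a weak solution which gains a positive amount of energy at a single instant is not maximally dissipative. This leaves two matters open. Energy may be gained continuously in time, and it was not known that the dissipative solution is itself maximally dissipative.

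The second matter is where \eqref{CH} differs from the Hunter-Saxton equation. Energy added at one place changes $P$ everywhere, and can make waves elsewhere break earlier. A competitor may therefore invest a little energy in order to lose more. We show that this does happen, on arbitrarily short time intervals. We also show that, after integration in time, the saving is a small fraction of the investment. This gives an affirmative answer to the question for all $H^1$ data and all weak competitors, provided that energies are compared in integrated form.

The paper is organized as follows. Section \ref{S2} contains the statements. In Section \ref{S3} we describe an arbitrary weak solution along characteristics, and in Section \ref{S4} we use this description to construct the measures of accretion and dissipation. Section \ref{S5} is devoted to the maximal dissipation theorem. In Section \ref{S6} we treat the rate criterion and give the counterexamples.

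\section{Main results}\label{S2}
We write $f^\pm=\max(\pm f,0)$ and $F:=u^2-P$. Let us recall the measures studied in \cite{J1,J2}. For fixed $t$ they are the weak limits
\[
\mu^+(t,dx)=\lim_{s\to t^+}\left[(u_x^+)^2(s)-(u_x^+)^2(t)\right]dx,\qquad
\mu^-(t,dx)=\lim_{s\to t^-}\left[(u_x^-)^2(t)-(u_x^-)^2(s)\right]dx.
\]
In \cite{J2} they are represented by means of characteristics. It is deduced there that they are singular, that they vanish for all but countably many $t$, and that $\mu^+=0$ for dissipative solutions. A space-time version is suggested there, at least for dissipative solutions. Our first result provides it for every weak solution.

\begin{theorem}[Accretion and dissipation in space-time]\label{ThM}
Let $u$ be a weak solution. There are unique nonnegative Borel measures $\nu^+$ on $[0,\infty)\times\R$ and $\nu^-$ on $(0,\infty)\times\R$, finite on bounded time strips, such that
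\begin{equation}\label{bal}
\Big[\int_\R\varphi(u_x^\pm)^2dx\Big]_s^t=\int_s^t\!\!\int_\R\Big((\varphi_t+u\varphi_x)(u_x^\pm)^2\pm2\varphi Fu_x^\pm\Big)dx\,dr\pm\int_{I^\pm\times\R}\varphi\,d\nu^\pm
\end{equation}
for all $0\le s<t$ and all $\varphi\in C^1$ bounded together with their first derivatives. Here $I^+=[s,t)$ and $I^-=(s,t]$. The measures are given by formula \eqref{rep} below and have the following properties.
\begin{enumerate}[i)]
\item $E_u(t)-E_u(s)=\nu^+([s,t)\times\R)-\nu^-((s,t]\times\R)$.
\item $\mu^\pm(t,dx)=\pm\nu^\pm(\{t\}\times dx)$.
\item Both measures are carried by a set all of whose time sections are Lebesgue null.
\item The solution $u$ is dissipative if and only if $\nu^+=0$.
\end{enumerate}
\end{theorem}

The three properties of $\mu^\pm$ recalled above follow at once. We now state the main result. In it $1/\infty=0$.

\begin{theorem}[Maximal dissipation]\label{ThMain}
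There is an absolute constant $C_*$ with the following property. Let $\bar u$ be a dissipative solution and $u$ any weak solution with the same datum $u_0\in H^1(\R)$. Let $\lambda\ge0$ and $T\in(0,\infty]$ be such that $\lambda+1/T$ is positive and at least $C_*\|u_0\|_{H^1}$. Then
\begin{equation}\label{quant}
\int_0^Te^{-\lambda t}(E_u-E_{\bar u})^-dt\le\frac12\int_0^Te^{-\lambda t}(E_u-E_{\bar u})^+dt,
\end{equation}
and the right-hand side vanishes only if $u=\bar u$ on $[0,T)\times\R$. In particular, unless $u=\bar u$ on $[0,T)\times\R$,
\begin{equation}\label{main}
\int_0^Te^{-\lambda t}E_{\bar u}(t)\,dt<\int_0^Te^{-\lambda t}E_u(t)\,dt.
\end{equation}
\end{theorem}

The range of $(\lambda,T)$ does not depend on the competitor, whose energy may be arbitrarily large. The choice $\lambda=0$ compares mean energies over short intervals. The choice $T=\infty$ determines the whole solution by one minimization; discounted functionals of this type are used for the Euler system in \cite{BFH}. Taking $\lambda$ large, we see that a weak solution with $E_u\le E_{\bar u}$ a.e.\ on an interval $[0,T)$ equals $\bar u$ there. The theorem also contains the uniqueness result of \cite{J3}, which we do not use.

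Call a weak solution $v$ a \emph{competitor of $u$ at $t_0$} if $v=u$ on $[0,t_0]\times\R$.

\begin{corollary}\label{Cor}
A weak solution $u$ is dissipative if and only if, for every $t_0\ge0$ and every competitor $v$ at $t_0$, we have $\int_{t_0}^{t_0+h}E_u\,dt\le\int_{t_0}^{t_0+h}E_v\,dt$ for all sufficiently small $h>0$.
\end{corollary}

The original criterion of \cite{D1} compares right derivatives. As these need not exist, we use the Dini derivative $D^+f(t)=\limsup_{h\to0^+}(f(t+h)-f(t))/h$. We say that $u$ satisfies the \emph{rate criterion} if $D^+E_u(t_0)\le D^+E_v(t_0)$ for every $t_0\ge0$ and every competitor $v$ at $t_0$. For $f\in H^1(\R)$ put
\[
\rho(f):=\liminf_{h\to0^+}\frac1h\int_{\{f'\le-2/h\}}(f')^2dx\in[0,\infty].
\]

\begin{theorem}[Rate criterion]\label{ThRate}
Let $u$ be a weak solution.
\begin{enumerate}[i)]
\item For every $t\ge0$ we have $D^+E_u(t)\ge-\rho(u(t))$. Equality holds if $\nu^+([t,t+h)\times\R)=0$ for some $h>0$. In particular, dissipative solutions satisfy the rate criterion.
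\item If $u$ satisfies the rate criterion and $D^+E_u(t)>-\infty$ for all but countably many $t$, then $u$ is dissipative.
\end{enumerate}
\end{theorem}

The last result shows that the natural strengthenings of these statements are false. Here $\bar u$ denotes the dissipative solution with the same datum as $u$.

\begin{theorem}[Sharpness]\label{ThSharp}
\leavevmode
\begin{enumerate}[i)]
\item There are a weak solution $u$ with nonincreasing energy and times $t_n\to0^+$ such that $E_u(t_n)<E_{\bar u}(t_n)$.
\item There is a weak solution with nonincreasing energy which satisfies the rate criterion and is not dissipative.
\item There is $c_*>0$ such that for every $a>0$ some weak solution $u$ with $\|u_0\|_{H^1}=a$ satisfies the reverse of the strict inequality \eqref{main} whenever $0<\lambda+1/T\le c_*a$.
\end{enumerate}
\end{theorem}

Thus the pointwise theorem of \cite{CJ} does not extend to \eqref{CH}, and the finiteness assumption in Theorem \ref{ThRate}.ii cannot be dropped. The range in Theorem \ref{ThMain} is optimal up to the value of $C_*$, which we do not determine.

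\section{Preliminaries on characteristics}\label{S3}
Let $u$ be a weak solution. By lower semicontinuity of the norm, $u(t)\in H^1(\R)$ for every $t$ and $E_u$ is bounded. We fix a Borel function $u_x$ which, for every $t$, is the a.e.\ derivative of $u(t)$. The inequality $2u^2\le E_u$ and Young's inequality give, at each time,
\begin{equation}\label{bounds}
\|F\|_\infty,\ \|P_x\|_\infty,\ \|P_x\|_2\le\tfrac12E_u,\qquad\|F\|_2\le2E_u.
\end{equation}
Moreover $-P_{xx}=F+\frac12u_x^2$, and $u_t=-uu_x-P_x\in L^\infty([0,\infty),L^2(\R))$. Time shifts and concatenations of weak solutions are weak solutions, and so is $cu(ct,x)$ for $c>0$.

A \emph{characteristic} is a solution $\gamma:[0,\infty)\to\R$ of $\dot\gamma=u(t,\gamma)$. Characteristics are uniformly Lipschitz, and by Peano's theorem one passes through every point. Their set is closed under maxima and minima of pairs and under locally uniform limits. The following fact is due to Dafermos \cite{D2}.

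\begin{lemma}\label{LemDaf}
Along every characteristic, $t\mapsto u(t,\gamma(t))$ is Lipschitz with derivative $-P_x(t,\gamma(t))$.
\end{lemma}
\begin{proof}
By \eqref{CH},
\[
\frac d{dt}\frac1\epsilon\int_\gamma^{\gamma+\epsilon}u\,dx=-\frac{(u(t,\gamma+\epsilon)-u(t,\gamma))^2}{2\epsilon}-\frac1\epsilon\int_\gamma^{\gamma+\epsilon}P_x\,dx.
\]
The first term on the right is at most $\frac12\int_\gamma^{\gamma+\epsilon}u_x^2dx$ in modulus. Integrate in time and let $\epsilon\to0$, using dominated convergence.
\end{proof}

Next we fill the half-plane with ordered characteristics. Parametrizations of this kind for continuous solutions of balance laws are constructed by Alberti, Bianchini and Caravenna \cite{ABC}. We need in addition absolute continuity at every time, which comes from the energy bound.

\begin{lemma}\label{LemPar}
There is a continuous $y:[0,\infty)\times\R\to\R$ such that each $y(\cdot,\xi)$ is a characteristic and each $y(t,\cdot)$ is nondecreasing, onto and locally absolutely continuous.
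\end{lemma}
\begin{proof}
Let $\mathcal C$ be a maximal family of characteristics which is totally ordered pointwise. We claim that $\mathcal C$ covers the half-plane. Suppose that it misses $(t,x)$. Let $\gamma_-$ be the supremum of the members passing to the left of this point, and $\gamma_+$ the infimum of those passing to the right. These are characteristics, or $\mp\infty$ if there are no such members. If $\gamma$ is a characteristic through $(t,x)$, then so is $\min(\max(\gamma,\gamma_-),\gamma_+)$. The latter is comparable with every member of $\mathcal C$, which contradicts maximality.

The function $\Theta(\gamma)=\int_0^\infty e^{-t}\gamma(t)dt$ is strictly increasing on $\mathcal C$, and unbounded above and below. Suppose that it omits a value $\xi$. Then $\sup\{\gamma\in\mathcal C:\Theta(\gamma)<\xi\}$ and $\inf\{\gamma\in\mathcal C:\Theta(\gamma)>\xi\}$ belong to $\mathcal C$ by maximality. They are distinct and no member lies between them, which contradicts the covering property. We may therefore put $y(\cdot,\xi)=\Theta^{-1}(\xi)$. Each $y(t,\cdot)$ is monotone and onto, so $y$ is continuous.

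Let $M_t$ be the Stieltjes measure of $y(t,\cdot)$. Its image under $y(t,\cdot)$ is Lebesgue measure. Writing $Q(t,\xi)=u_x(t,y(t,\xi))$, we have
\begin{equation}\label{M}
M_t(B)-M_s(B)=\int_s^t\!\!\int_BQ\,dM_r\,dr,\qquad\int_0^\infty e^{-t}M_t(B)\,dt=|B|
\end{equation}
for bounded intervals $B$, and hence for bounded Borel sets. The first identity is legitimate because $\int_B|Q|dM_r\le(E_u(r)M_r(B))^{1/2}$, and it shows that $t\mapsto M_t(B)$ is continuous. If $|B|=0$, the second identity then gives $M_t(B)=0$ for every $t$.
\end{proof}

We fix such a $y$ and call $\xi$ a \emph{label}. The square root of the Jacobian is a known variable for conservative solutions; see Lee \cite{Lee}. The next proposition shows that it obeys a linear equation for every weak solution. It is a global form of the Riccati equation for $u_x$ obtained in \cite{J1}.

\begin{proposition}\label{PropHill}
There is a Borel function $\psi(t,\xi)\ge0$, continuous in $t$, such that
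\begin{equation}\label{Hill}
\ddot\psi=\tfrac12F(t,y(t,\xi))\,\psi\qquad\text{on }\{t:\psi(t,\xi)>0\}
\end{equation}
for every $\xi$. With the convention that $\dot\psi=0$ where $\psi=0$, we have, for every $t$ and a.e.\ $\xi$,
\begin{equation}\label{ident}
\partial_\xi y=\psi^2,\qquad2\dot\psi=u_x(t,y)\,\psi.
\end{equation}
\end{proposition}
\begin{proof}
Let $J_0$ be a Borel version of $\partial_\xi y$. Subtract the identities of Lemma \ref{LemDaf} for two labels, and use $-P_{xx}=F+\frac12u_x^2$. Together with \eqref{M} this gives, for every $t$ and a.e.\ $\xi$,
\[
(QJ_0)(t)=(QJ_0)(0)+\int_0^t\left(\tfrac12Q^2+F\right)J_0\,dr,\qquad J_0(t)=J_0(0)+\int_0^tQJ_0\,dr,
\]
where $F$ is evaluated at $(r,y(r,\xi))$. The integrands are locally integrable in $(r,\xi)$. Denote the first right-hand side by $V(t,\xi)$, and put $J=J_0(0)+\int_0^tV\,dr$. For every $t$ we have $J=J_0$ and $V=QJ$ for a.e.\ $\xi$. By Fubini's theorem, for a.e.\ $\xi$ the function $J(\cdot,\xi)$ is nonnegative, belongs to $W^{2,1}_{loc}$, and satisfies
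\[
\dot J=QJ,\qquad\ddot J=\left(\tfrac12Q^2+F\right)J\qquad\text{for a.e. }t.
\]
Put $\psi=\sqrt J$ for these labels, and $\psi=0$ on a null Borel set containing the others. Where $\psi>0$ we obtain $\ddot\psi=\ddot J/(2\psi)-\dot J^2/(4\psi^3)=F\psi/2$ and $2\psi\dot\psi=V$.
\end{proof}

\begin{definition}
A \emph{life} of the label $\xi$ is a connected component of $\{t\ge0:\psi(t,\xi)>0\}$. It is either an \emph{initial life} $[0,\tau)$ or an interval $(\sigma,\tau)$ with $\sigma\ge0$. We call $\sigma$ a \emph{birth} and $\tau$, if finite, a \emph{death}.
\end{definition}

Equation \eqref{Hill} is linear with a bounded coefficient. Hence $\dot\psi(\sigma+)>0$ at a birth and $\dot\psi(\tau-)<0$ at a death. By Sturm comparison, the length of a noninitial life is bounded below in terms of $\sup E_u$. So each label has finitely many births and deaths in bounded time. Listed in order, they are measurable functions of $\xi$.

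To compare two solutions we label initial lives by their starting points. For all but countably many $\zeta$ there is exactly one $\xi=\xi(\zeta)$ with $y(0,\xi)=\zeta$. The map $\zeta\mapsto\xi(\zeta)$ sends $d\zeta$ to $\psi(0,\xi)^2d\xi$. Thus for a.e.\ $\zeta$ the label $\xi(\zeta)$ has an initial life $[0,\tau(\zeta))$, and we put
\[
Y(t,\zeta)=y(t,\xi(\zeta)),\qquad\Psi(t,\zeta)=\frac{\psi(t,\xi(\zeta))}{\psi(0,\xi(\zeta))}\mathbf 1_{\{t<\tau(\zeta)\}}.
\]
Then $\Psi$ solves \eqref{Hill} on $[0,\tau)$, with $\Psi(0)=1$ and $\dot\Psi(0)=u_0'(\zeta)/2$. At time $t$, all but countably many points $x$ have a unique label. Let $O_t$ be the set of points whose label is in its initial life, and let $N_t=\R\setminus O_t$. By \eqref{ident}, for Borel $f\ge0$,
\begin{equation}\label{old}
\int_{O_t}f(x,u_x(t,x))\,dx=\int_{\{\tau>t\}}f\big(Y,2\dot\Psi/\Psi\big)\Psi^2d\zeta.
\end{equation}
We shall measure the energy created after time zero by
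\[
b(t):=\int_{N_t}\left(u^2+u_x^2\right)(t,x)\,dx.
\]

\begin{lemma}\label{LemShort}
The following hold for small $h>0$, with constants depending only on $\sup E_u$.
\begin{enumerate}[i)]
\item If $\tau=\tau(\zeta)\le h$, then $u_0'(\zeta)=-\frac2\tau(1+O(h^2))$ and $2\dot\Psi(\tau-)=u_0'(\zeta)(1+O(h^2))$. Moreover $\Psi(t)=1-t/\tau+O(h^2)$ on $[0,\tau]$.
\item If $u_0'(\zeta)\le-2/h$, then $\tau(\zeta)\le h(1+O(h^2))$.
\item After a birth $\sigma$ we have $\dot\psi=\dot\psi(\sigma+)(1+O(h^2))$ on $(\sigma,\sigma+h]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fundamental solutions of the linear equation \eqref{Hill} satisfy $f_0=1+O(t^2)$, $f_1=t(1+O(t^2))$ and $\dot f_1=1+O(t^2)$. This gives iii) after a time shift. Up to its first zero, $\Psi=f_0+\frac12u_0'f_1$, which gives ii). At that zero $\frac12u_0'=-f_0/f_1$, and $\dot\Psi=-1/f_1$ because the Wronskian of $\Psi$ and $f_1$ equals $1$. This gives i).
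\end{proof}

\section{Proof of Theorem \ref{ThM}}\label{S4}
Define
\begin{equation}\label{rep}
\nu^+=\int_\R\sum_{\text{births }\sigma}4\dot\psi(\sigma+,\xi)^2\,\delta_{(\sigma,y(\sigma,\xi))}\,d\xi,\qquad
\nu^-=\int_\R\sum_{\text{deaths }\tau}4\dot\psi(\tau-,\xi)^2\,\delta_{(\tau,y(\tau,\xi))}\,d\xi.
\end{equation}
Put $e^\pm=4((\dot\psi)^\pm)^2$. By \eqref{ident}, the map $y(t,\cdot)$ sends $e^\pm d\xi$ to $(u_x^\pm)^2dx$ for every $t$.

Fix a label. The function $e^+$ is left-continuous and jumps only at births, by $4\dot\psi(\sigma+)^2$. The function $e^-$ is right-continuous and jumps only at deaths, by $-4\dot\psi(\tau-)^2$. Between jumps, $\dot e^\pm=\pm4F\psi(\dot\psi)^\pm$. Apply the product rule to $\varphi(t,y(t,\xi))e^\pm$ on $[s,t]$ and integrate in $\xi$. All terms other than the jumps are integrable by \eqref{bounds}. The choice $\varphi=1$ therefore shows that $\nu^\pm$ are finite on strips, and general $\varphi$ gives \eqref{bal}. This identity determines the measures, so they do not depend on the choice of $y$.

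Since $\int u^2u_x\,dx=0$, we have $\frac d{dt}\int u^2dx=-2\int uP_x\,dx=-2\int Fu_x\,dx$. Adding both identities \eqref{bal} with $\varphi=1$, we obtain i). Shrinking $[s,t]$ to one of its endpoints in \eqref{bal} gives ii). The measures are carried by the analytic set $\{(t,y(t,\xi)):\psi(t,\xi)=0\}$. Its time sections are null by \eqref{ident}, which proves iii).

It remains to prove iv). Let $u$ be dissipative. By i), $E_u(0+)=E_u(0)+\nu^+(\{0\}\times\R)$, so the last term vanishes. Suppose that a set of labels of positive measure has births $\sigma>0$. For each of them $2\dot\psi/\psi\to+\infty$ as $t\to\sigma^+$. Hence there is a rational $t>0$ at which $\psi>0$ and $2\dot\psi/\psi>C(1+1/t)$ on a set of labels of positive measure, where $C$ is the constant in the slope bound. Since $u$ is continuous, the slope bound holds at every positive time, and this contradicts \eqref{ident}. Thus $\nu^+=0$.

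Conversely, let $\nu^+=0$. Then $E_u$ is nonincreasing by i), and almost every label has no births. On an initial life, $v=2\dot\psi/\psi$ solves $\dot v=F-v^2/2$. The function $2/t+(2\sup|F|)^{1/2}$ is a supersolution of this equation, so it bounds $u_x$ from above. \qed

\medskip
Note in particular that $|N_t|=0$ for all $t$ if $u$ is dissipative.

\section{Proof of Theorem \ref{ThMain}}\label{S5}
Let $u$ and $\bar u$ be as in the theorem. Objects associated with $\bar u$ carry a bar, and $\delta$ denotes a difference, as in $\delta\Psi=\Psi-\bar\Psi$. Let $\mathcal A_t=\{\zeta:t<\min(\tau,\bar\tau)\}$. We split the pressure of $u$ as
\[
P=P^{old}+P^{new},\qquad P^{new}=G*\big((u^2+\tfrac12u_x^2)\mathbf 1_{N_t}\big).
\]

\medskip\noindent{\bf Competitors with bounded energy}

\smallskip
The following estimate says that $E_u-E_{\bar u}$ equals $b$, up to an error which is small in the mean.

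\begin{proposition}\label{PropComp}
There is an absolute constant $C_1\ge2$ such that the following holds. Suppose that $E_u,E_{\bar u}\le1$ on $[0,S)$, where $S<\infty$. Then there is a measurable function $\mathcal R$ such that, for $t\in[0,S)$,
\begin{gather}
|E_u(t)-E_{\bar u}(t)-b(t)|\le\mathcal R(t),\label{c1}\\
|\bar F(t,\bar Y)-F(t,Y)-P^{new}(t,Y)|\le\mathcal R(t)\quad\text{for a.e. }\zeta\in\mathcal A_t,\label{c2}
\end{gather}
and, for every $\Lambda\ge C_1$,
\begin{equation}\label{c3}
\int_0^Se^{-\Lambda t}\mathcal R\,dt\le\frac{C_1}\Lambda\int_0^Se^{-\Lambda t}b\,dt.
\end{equation}
If $b=0$ a.e.\ on $[0,S)$, then $u=\bar u$ on $[0,S)\times\R$.
\end{proposition}
\begin{proof}
Let $\Lambda\ge2$ and write $\langle f\rangle=\int_0^Se^{-\Lambda t}f\,dt$. The letter $C$ stands for absolute constants, and $\|\cdot\|_p$ is the norm of $L^p(d\zeta)$. We abbreviate $U=u(t,Y)$, $F=F(t,Y)$ and $P_x=P_x(t,Y)$, and likewise for $\bar u$. Put
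\[
m=\min(\Psi,\bar\Psi),\qquad a=|\dot\Psi|+|\dot{\bar\Psi}|,\qquad k=\tfrac12\left(|F|\Psi+|\bar F|\bar\Psi\right).
\]
By \eqref{old} and \eqref{bounds} we have $\|a\|_2\le1$ and $\|k\|_2\le2$. For functions of $\zeta$ define
\[
|f|_t:=\|f\|_{L^\infty(\mathcal A_t)}+\|f\,m(t)\|_2,
\]
and let
\[
d(t)=|\delta F|_t+|\delta P_x|_t,\qquad\mathcal I(t)=\int_0^te^{t-s}d(s)\,ds.
\]
The function $d$ is bounded, and $\langle\mathcal I\rangle\le2\langle d\rangle/\Lambda$.

\emph{Step 1: positions and velocities.} For $s\le t$ we have $\mathcal A_t\subset\mathcal A_s$ and $m(t)\le m(s)+\int_s^ta\,dr$. Hence $|f|_t\le(1+t-s)|f|_s$. Since $\delta\dot Y=\delta U$ and $\delta\dot U=-\delta P_x$, with zero initial values, it follows that
\begin{equation}\label{s1}
|\delta U|_t\le\mathcal I(t),\qquad\|\delta Y\|_{L^\infty(\mathcal A_t)}\le\mathcal I(t).
\end{equation}

\emph{Step 2: slopes.} Fix $\zeta$ and let $\theta=\min(\tau,\bar\tau)$. Put
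\[
Z(t)=\int_0^t\sinh(t-s)\,(|\delta F|m)(s)\,ds,
\]
so that $\ddot Z=Z+|\delta F|m$. On $[0,\theta)$, equation \eqref{Hill} gives $|\delta\ddot\Psi|\le|\delta\Psi|+|\delta F|m$. Hence $|\delta\Psi|\le Z$ and $|\delta\dot\Psi|\le\dot Z$ there.

Suppose that $\theta=\tau<\bar\tau$; the opposite case is symmetric. Then $\bar\Psi(\theta)\le Z(\theta)$. Because $\dot\Psi(\theta-)<0$, also $\dot{\bar\Psi}(\theta)\le\dot Z(\theta)$. For $\theta<t<\min(\bar\tau,S)$ we have $\ddot{\bar\Psi}\le\bar\Psi$ and $\ddot Z=Z$. Therefore $\bar\Psi\le Z$ and $\dot{\bar\Psi}\le\dot Z$ on this interval.

In all cases, the Lipschitz function $g=|\delta\Psi|$ satisfies $g\le Z$ and $\dot g\le\dot Z$ on $[0,S)$. Consequently
\[
|\delta\dot\Psi|=|\dot g|\le2\dot Z-\dot g\qquad\text{a.e.}
\]
The function $a$ has bounded variation in time and jumps only downwards, so $da\le k\,dt$ as measures. As $g(0)=0$ and $a,g\ge0$, integration by parts gives
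\[
-\langle a\dot g\rangle\le\int_{(0,S)}g\,d(e^{-\Lambda t}a)\le\langle kZ\rangle.
\]
We conclude that
\[
\langle|\delta(\dot\Psi^2)|\rangle\le\langle a|\delta\dot\Psi|\rangle\le\langle2a\dot Z+kZ\rangle.
\]
By Minkowski's inequality, $\|Z\|_2\le\mathcal I$ and $\|\dot Z\|_2\le\mathcal I$. Integrating in $\zeta$, we obtain
\begin{equation}\label{s2}
\|\delta\Psi\|_2\le\mathcal I,\qquad\big\langle\|\delta(\dot\Psi^2)\|_1\big\rangle\le4\langle\mathcal I\rangle.
\end{equation}

\emph{Step 3: energies.} Let $W=U\Psi$ and $\varepsilon(t)=\|\delta(W^2)\|_1+4\|\delta(\dot\Psi^2)\|_1$. By \eqref{old},
\[
E_u-b=\int(W^2+4\dot\Psi^2)\,d\zeta,\qquad E_{\bar u}=\int(\bar W^2+4\dot{\bar\Psi}^2)\,d\zeta.
\]
Thus $|E_u-E_{\bar u}-b|\le\varepsilon$. Since $|U|,|\bar U|\le1$, we have $|\delta W|\le|\delta U|m+|\delta\Psi|$. Also $\|W\|_2,\|\bar W\|_2\le1$. Now \eqref{s1} and \eqref{s2} give
\begin{equation}\label{s3}
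\langle\mathcal I+\varepsilon\rangle\le C\langle\mathcal I\rangle\le C\langle d\rangle/\Lambda.
\end{equation}

\emph{Step 4: pressures.} Fix $t$. Put $\omega=W^2+2\dot\Psi^2$ and $K(\zeta,\eta)=G(Y(\zeta)-Y(\eta))$. The map $Y$ is monotone, and by \eqref{old} its level sets in $\{\tau>t\}$ are null. Therefore
\[
P^{old}(t,Y(\zeta))=\int K(\zeta,\eta)\omega(\eta)\,d\eta,\qquad
P^{old}_x(t,Y(\zeta))=-\int\sgn(\zeta-\eta)K(\zeta,\eta)\omega(\eta)\,d\eta.
\]
The same formulas with bars give $\bar P$ and $\bar P_x$, with the same sign factor. The function $\min(\omega,\bar\omega)$ vanishes outside $\mathcal A_t$. Hence, by \eqref{s1}, for a.e.\ $\zeta\in\mathcal A_t$ and a.e.\ $\eta$,
\[
|K\omega-\bar K\bar\omega|\le|\delta K|\min(\omega,\bar\omega)+(K+\bar K)|\delta\omega|\le(K+\bar K)\big(2\mathcal I\min(\omega,\bar\omega)+|\delta\omega|\big).
\]
We have $\|G\|_{L^\infty}=\|G\|_{L^2}=1/2$, so \eqref{old} gives $|K(\cdot,\eta)|_t\le1$ and $|\bar K(\cdot,\eta)|_t\le1$ for every $\eta$. Minkowski's inequality now yields
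\begin{equation}\label{s4}
|P^{old}(t,Y)-\bar P(t,\bar Y)|_t+|P^{old}_x(t,Y)-\bar P_x(t,\bar Y)|_t\le C(\mathcal I+\varepsilon).
\end{equation}
For the same reason, $|P^{new}(t,Y)|_t\le b$ and $|P^{new}_x(t,Y)|_t\le b$.

\emph{Step 5: conclusion.} By \eqref{s1} and \eqref{s4}, the function $\mathcal R=C(\mathcal I+\varepsilon)$ with a suitable $C$ satisfies \eqref{c1}, \eqref{c2} and $d\le2b+\mathcal R$. By \eqref{s3},
\[
\langle\mathcal R\rangle\le\frac C\Lambda\langle d\rangle\le\frac C\Lambda\big(2\langle b\rangle+\langle\mathcal R\rangle\big).
\]
All terms are finite, so \eqref{c3} follows for large $\Lambda$.

If $b=0$ a.e., then $d=0$ a.e.\ and $\mathcal I=0$. Hence $\Psi=\bar\Psi$, and $Y=\bar Y$, $U=\bar U$ a.e.\ on $\{\bar\tau>t\}$. Since $\bar O_t$ has full measure, \eqref{old} gives $u(t)=\bar u(t)$.
\end{proof}

\noindent{\bf Competitors with large energy}

\smallskip
To remove the bound on $E_u$ we show that a large energy cannot be confined to a short time.

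\begin{lemma}\label{LemPers}
For every weak solution and all $0\le r\le s\le t$,
\[
E_u(s)^{1/2}\le E_u(r)^{1/2}+2E_u(t)^{1/2}+3\int_r^tE_u(t')\,dt'.
\]
\end{lemma}
\begin{proof}
The function $2(\dot\psi)^+$ has no downward jumps, and $2(\dot\psi)^-$ has no upward jumps. Between jumps, both vary at a rate of at most $|F|\psi$. Take $L^2$ norms in $\xi$ and use \eqref{ident} and \eqref{bounds}. This gives
\[
\|u_x^+(s)\|_2\le\|u_x^+(t)\|_2+2\int_s^tE_u,\qquad\|u_x^-(s)\|_2\le\|u_x^-(r)\|_2+2\int_r^sE_u.
\]
The identity $\frac d{dt}\|u\|_2^2=-2\int uP_x\,dx$ gives $\|u(s)\|_2\le\|u(t)\|_2+\frac12\int_s^tE_u$. Add the three inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
If $u_0=0$, then $\bar u=0$ and there is nothing to prove. Otherwise, by scaling, we may assume that $E_u(0)=e_0:=10^{-3}$. Choose $C_*=5eC_1e_0^{-1/2}$, so that $\Lambda:=\lambda+1/T\ge5eC_1$. Put
\[
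w(t)=e^{-\lambda t},\qquad\mathcal E=E_u-E_{\bar u},\qquad S=\min\big(T,\inf\{t:E_u(t)>1\}\big).
\]
On $[0,T)$ we have $e^{-\Lambda t}\le w\le e^{1-\Lambda t}$. Apply Proposition \ref{PropComp}, on an exhaustion by bounded intervals if $S=\infty$. It gives $\int_0^Sw|\mathcal E-b|\le\frac15\int_0^Swb$. As $b\ge0$, it follows that
\begin{equation}\label{first}
4\int_0^Sw\,\mathcal E^-dt\le\frac45\int_0^Swb\,dt\le\int_0^Sw\,\mathcal E^+dt.
\end{equation}
If $S=T$, this proves \eqref{quant}. In that case the right-hand side vanishes only if $b=0$ a.e., and then $u=\bar u$.

Let now $S<T$. Put $\ell=\min(T-S,1/\lambda)$, so that $0<\ell\le2/\Lambda\le1$. Let $I=(S-\ell,S+\ell)\cap[0,\infty)$. We claim that
\begin{equation}\label{claim}
\int_IE_u\,dt>13e_0\ell.
\end{equation}
Suppose not. Then there is $t\in(S+\ell/2,S+\ell)$ with $E_u(t)\le26e_0$. There is also $r\in I$ with $r\le S$ and $E_u(r)\le13e_0$; if $S<\ell$ we take $r=0$. By the definition of $S$, there is $s\in[S,S+\ell/2]$ with $E_u(s)>1$. Lemma \ref{LemPers} gives
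\[
1<(13e_0)^{1/2}+2(26e_0)^{1/2}+39e_0,
\]
which is false. This proves \eqref{claim}.

We have $E_{\bar u}\le e_0$, $|I|\le2\ell$ and $w\ge w(S)/e$ on $I$. Also $\int_S^Tw\le w(S)\ell$ and $\mathcal E^-\le e_0$. Hence
\[
\int_0^Tw\,\mathcal E^+dt\ge\frac{11}e\,e_0\ell\,w(S)>4e_0\int_S^Tw\,dt\ge4\int_S^Tw\,\mathcal E^-dt.
\]
Together with \eqref{first}, this gives \eqref{quant} with a positive right-hand side.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
If $u$ is dissipative, then so is $u(t_0+\cdot)$, by Theorem \ref{ThM}.iv. The inequality is then Theorem \ref{ThMain} with $\lambda=0$.

Conversely, let $v$ be the competitor at $t_0$ obtained by continuing $u$ with a dissipative solution. By \eqref{main}, the assumed inequality forces $u=v$ on some interval $[t_0,t_0+h)$. Thus the function $t\mapsto\nu^+([0,t)\times\R)$ is constant on a right neighbourhood of every point. It is also left-continuous, so it vanishes identically.
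\end{proof}

\section{Proofs of Theorems \ref{ThRate} and \ref{ThSharp}}\label{S6}
\begin{proof}[Proof of Theorem \ref{ThRate}]
Fix $t$, and write $A_h=\nu^+([t,t+h)\times\R)$ and $D_h=\nu^-((t,t+h]\times\R)$. We first show that
\begin{equation}\label{rho}
\liminf_{h\to0^+}D_h/h=\rho(u(t)).
\end{equation}
By a time shift we may take $t=0$. For small $h$, only initial lives can end in $(0,h]$. Hence \eqref{rep} gives
\begin{equation}\label{deaths}
\nu^-(B\times\R)=\int_{\{\tau\in B\}}4\dot\Psi(\tau-)^2d\zeta\qquad\text{for Borel }B\subset(0,h].
\end{equation}
Let $H(h)=\int_{\{u_0'\le-2/h\}}(u_0')^2dx$. By Lemma \ref{LemShort}, for every $\epsilon\in(0,1)$ and all small $h$,
\[
(1-\epsilon)H((1-\epsilon)h)\le D_h\le(1+\epsilon)H((1+\epsilon)h).
\]
This proves \eqref{rho}. Since $E_u(t+h)-E_u(t)=A_h-D_h$, part i) follows.

For ii), comparison with the dissipative continuation gives $D^+E_u(t)=-\rho(u(t))\le0$ for every $t$. In particular $\nu^+$ charges no single time, so $A(t)=\nu^+([0,t)\times\R)$ is continuous. For all but countably many $t$ the number $\rho(u(t))$ is finite. For such $t$, choose $h_n\to0^+$ with $D_{h_n}/h_n\to\rho(u(t))$. Then
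\[
\limsup_{n\to\infty}A_{h_n}/h_n\le D^+E_u(t)+\rho(u(t))=0,
\]
so $D^+(-A)(t)=0$. A continuous function whose upper right Dini derivative is nonnegative outside a countable set is nondecreasing. Hence $A=0$, and $u$ is dissipative by Theorem \ref{ThM}.iv.
\end{proof}

The first two counterexamples rely on the fact that the times of accretion and dissipation can be prescribed freely.

\begin{proposition}\label{PropPres}
There are absolute constants $T_0\in(0,1]$ and $C$ with the following property. Let $T\le T_0$, and let $\alpha,\beta$ be nonnegative Borel measures on $(0,T)$ whose masses add up to $4L$, where $0<L\le1$. Then there is a weak solution with $E_u(0)\le CL$ such that:
\begin{itemize}
\item the restrictions of $\nu^+$ and $\nu^-$ to $[0,T]\times\R$ are carried by $\{|x|\le1\}$ and have time marginals $\alpha$ and $\beta$;
\item $\nu^+([T,\infty)\times\R)=0$.
\end{itemize}
\end{proposition}
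\begin{proof}
Split $[0,L]$ into intervals $L^+$ and $L^-$. Choose a Borel map $\sigma:[0,L]\to(0,T)$ which sends $4\,d\xi|_{L^+}$ to $\alpha$ and $4\,d\xi|_{L^-}$ to $\beta$. Let $\chi(t,\xi)$ be the indicator of $\{t>\sigma(\xi)\}$ on $L^+$, and of $\{t<\sigma(\xi)\}$ on $L^-$. For unknown functions $\phi(t,\xi)$ and $V(t)$, put
\begin{gather*}
y=\int_0^tV\,ds+\int_0^\xi\chi\phi^2d\eta,\qquad U=V+\int_0^\xi2\chi\phi\dot\phi\,d\eta,\qquad\omega=\chi(U^2\phi^2+2\dot\phi^2),\\
P_-(\xi)=\tfrac14U(0)^2e^{y(0)-y(\xi)}+\tfrac12\int_0^\xi e^{y(\eta)-y(\xi)}\omega\,d\eta,\\
P_+(\xi)=\tfrac14U(L)^2e^{y(\xi)-y(L)}+\tfrac12\int_\xi^Le^{y(\xi)-y(\eta)}\omega\,d\eta,
\end{gather*}
where the time variable is suppressed. Consider on $[0,T]$ the system
\begin{align*}
\ddot\phi&=\tfrac12(U^2-P_--P_+)\phi,&&\phi|_{t=\sigma(\xi)}=0,\quad\dot\phi|_{t=\sigma(\xi)}=\pm1\ \text{ on }L^\pm,\\
\dot V&=(P_--P_+)|_{\xi=0},&&V(0)=0.
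\end{align*}
Write it as an integral equation for bounded Borel functions $(\phi,\dot\phi,V)$. On the set where $|\phi|\le1$, $|\dot\phi\mp1|\le\frac12$ and $|V|\le1$, the integrands are bounded and Lipschitz in the supremum norm, with absolute constants. For small $T_0$ the contraction principle gives a solution in this set, and $|y|\le1$. Note that $\phi>0$ where $\chi=1$.

The function $\chi\phi^2$ is $C^1$ in $t$ with a Lipschitz derivative. Hence $\dot y=U$, and
\[
\partial_t(2\chi\phi\dot\phi)=\omega-(P_-+P_+)\chi\phi^2=\partial_\xi(P_--P_+).
\]
Therefore $\dot U=P_--P_+$ for all $\xi$. Define $u$ by $u(t,y(t,\xi))=U(t,\xi)$ in the middle region, and by
\[
u=U(t,0)e^{x-y(t,0)}\ \text{ for }x<y(t,0),\qquad u=U(t,L)e^{y(t,L)-x}\ \text{ for }x>y(t,L).
\]
This is well defined because $U_\xi=0$ where $y_\xi=0$. We have $u_x(t,y)=2\dot\phi/\phi$ where $\chi=1$. Thus $u$ is bounded in $H^1$ and continuous, and $E_u(0)\le CL$. A change of variables shows that its pressure satisfies $P(t,y)=P_-+P_+$ and $P_x(t,y)=P_+-P_-$. In particular $\dot U=-P_x(t,y)$.

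Let us check \eqref{CH}. In the left region $u=c_1(t)e^x$. The equation $P-P_{xx}=\frac32u^2$ gives $P=c_2(t)e^x-\frac12u^2$ there, so $u_t+uu_x+P_x=(\dot c_1+c_2)e^x$. This vanishes at $x=y(t,0)$, and hence in the whole region. The right region is treated in the same way. Consequently, for a test function $\varphi$, the identity
\[
\frac d{dt}\int\varphi u\,dx=\int\Big(\varphi_tu+(u^2\varphi)_x-\varphi(uu_x+P_x)\Big)dx
\]
holds with both integrals taken over either outer region. It also holds over the middle region, as one sees by differentiating $\int_0^L\varphi(t,y)Uy_\xi\,d\xi$. The sum of the three identities is the weak form of \eqref{CH}. Continue $u$ for $t\ge T$ by a dissipative solution.

In the middle region, $(u_x^\pm)^2dx$ is the image of $4\chi\dot\phi^2d\xi|_{L^\pm}$. The outer regions are bounded by characteristics and $u$ is a classical solution in them, so they contribute no measure to \eqref{bal}. The computation of Section \ref{S4} therefore identifies $\nu^\pm$ on $[0,T]\times\R$ with the image of $4\,d\xi|_{L^\pm}$ under $\xi\mapsto(\sigma(\xi),y(\sigma(\xi),\xi))$.
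\end{proof}

\begin{proof}[Proof of Theorem \ref{ThSharp}.i]
Let $t_n=2^{-n}T$. Apply Proposition \ref{PropPres} with
\[
\alpha=\tfrac12dt,\qquad\beta=\tfrac12dt+\sum_{n\ge1}t_n\delta_{t_n},
\]
and with $T$ so small that $E_u(0)\le1$. The energy is nonincreasing, and $E_u(0)-E_u(t_n)=2t_n$. We use the notation of Sections \ref{S3} and \ref{S5}. Below, $c,c'$ and $C$ are positive constants independent of $n$.

For small $t$, Lemma \ref{LemShort}.iii and \eqref{rep} give $\int_{N_t}u_x^2dx=(\frac12+o(1))t$ and $|N_t|=O(t^3)$. In particular $b(t)\le t$. Births and deaths take place in $\{|x|\le1\}$, and characteristics have speed at most $1$. Hence, for large $n$ and a.e.\ $\zeta$ with $\tau(\zeta)=t_n$,
\[
P^{new}(t,Y(t,\zeta))\ge ct\qquad\text{for }0<t<t_n.
\]
Proposition \ref{PropComp} with $S=t_n$ and $\Lambda=1/t_n$ gives $\int_0^{t_n}\mathcal R\,dt\le Ct_n^3$.

We claim that, for large $n$, almost every $\zeta$ with $\tau=t_n$ has $\bar\tau>t_n$. Suppose that $\bar\tau\le t_n$. By Lemma \ref{LemShort}.i we have $\bar\tau=(1+o(1))t_n$. Moreover, $\Psi$ and $\bar\Psi$ are at most $2$ on $[0,\bar\tau]$ and at least $1/4$ on $[0,t_n/2]$. Integrating the derivative of the Wronskian $\Psi\dot{\bar\Psi}-\bar\Psi\dot\Psi$ and using \eqref{c2}, we obtain
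\[
0\ge\Psi(\bar\tau)\dot{\bar\Psi}(\bar\tau-)=\frac12\int_0^{\bar\tau}\big(\bar F(t,\bar Y)-F(t,Y)\big)\Psi\bar\Psi\,dt\ge c't_n^2-Ct_n^3.
\]
This is impossible for large $n$, and the claim follows.

By the claim and Lemma \ref{LemShort}, up to a null set,
\[
\{\bar\tau\le t_n\}\subset\{\tau\le(1+o(1))t_n\}\setminus\{\tau=t_n\}.
\]
On the set on the left, $\dot{\bar\Psi}(\bar\tau-)^2=(1+o(1))\dot\Psi(\tau-)^2$ uniformly. Formula \eqref{deaths} for both solutions now gives
\[
E_{\bar u}(0)-E_{\bar u}(t_n)\le(1+o(1))\Big(\beta\big((0,(1+o(1))t_n]\big)-t_n\Big)=\big(\tfrac32+o(1)\big)t_n.
\]
This is less than $2t_n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThSharp}.ii]
Let $\mathcal K\subset(0,T_0)$ be a similar copy of the ternary Cantor set. The function $f(t)=\operatorname{dist}(t,\mathcal K)^{-1/4}$ is integrable on $(0,T_0)$, since $2\cdot3^{-3/4}<1$. For small $\epsilon>0$, let $\alpha$ be the Cantor measure on $\mathcal K$ with mass $\epsilon$, and let $\beta=\alpha+\epsilon f\,dt$. The solution from Proposition \ref{PropPres} has $\nu^+\ne0$, so it is not dissipative. Its energy is nonincreasing, and equals $E_u(0)-\epsilon\int_0^tf$ on $[0,T_0]$.

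If $t\in\mathcal K$, then $f\ge h^{-1/4}$ on $[t,t+h]$. So the right derivative of $E_u$ at $t$ is $-\infty$, and no competitor has a smaller one. If $t\notin\mathcal K$, then $\nu^+$ vanishes near the time $t$, and the rate is minimal by Theorem \ref{ThRate}.i.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThSharp}.iii]
We use the three-peakon solution of Beals, Sattinger and Szmigielski \cite{BSS}, in the normalization of \cite{LS}. Let $z_1,z_2,z_3$ be distinct nonzero real numbers, and let $a_i(t)=a_i(0)e^{t/z_i}>0$. With $j$ an upper index, put $\Delta_0^j=1$ and, for $k=1,2,3$,
\begin{gather*}
\Delta_k^j=\sum_{I\subset\{1,2,3\},\,|I|=k}\ \prod_{i\in I}z_i^ja_i\prod_{i,l\in I,\ i<l}(z_i-z_l)^2,\\
x_{4-k}=\log\frac{\Delta_k^0}{\Delta_{k-1}^2},\qquad p_{4-k}=\frac{\Delta_k^0\Delta_{k-1}^2}{\Delta_k^1\Delta_{k-1}^1}.
\end{gather*}
Then $u=\sum_ip_ie^{-|x-x_i|}$ solves \eqref{CH} with constant energy on every time interval where $\Delta_1^1\Delta_2^1\ne0$, and $\sum p_i=\sum1/z_i$. The positions satisfy $x_1\le x_2\le x_3$. We have $x_2=x_3$ exactly when $\Delta_1^1=0$, and $x_1=x_2$ exactly when $\Delta_2^1=0$.

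Take $(z_1,z_2,z_3)=(\frac12,1,-1)$ and $(a_1,a_2,a_3)=(2\epsilon e^{2t},e^t,(1+\epsilon)e^{-t})$, with $\epsilon>0$ small. Then $\sum p_i=2$ and
\[
\Delta_1^1=\epsilon e^{2t}+e^t-(1+\epsilon)e^{-t},\qquad8\Delta_2^1=2\epsilon e^{3t}-18\epsilon(1+\epsilon)e^t-32(1+\epsilon).
\]
The first function vanishes only at $t=0$. The second has a single zero $t_*>0$, and $\epsilon e^{3t_*}\to16$ as $\epsilon\to0$.

On $(0,t_*)$, $u$ is bounded in $H^1$ and $u_t$ is bounded in $L^2$. Hence $u$ extends continuously to $[0,t_*]$. At each endpoint it satisfies $u=u_{xx}$ away from two points, so it is a sum of two peakons. Their amplitudes add up to $2$, and the amplitude of the peakon which does not collide is the limit of the corresponding $p_i$. At $t=0$,
\[
2-p_1=\frac{9a_1a_3-3a_1a_2}{9a_1a_3+32a_2a_3-a_1a_2}
\]
is positive and tends to $0$ with $\epsilon$. So both amplitudes of $u(0)$ are positive, and $E_u(0)\to8$. At $t=t_*$ we have $a_1/a_2\to0$ and $a_3/a_2\to0$. Hence $p_3\to1$ and $x_3-x_2\to\infty$. So both amplitudes of $u(t_*)$ tend to $1$, and $E_u(t_*)\to4$.

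Two peakons with positive amplitudes never collide \cite{BSS}. They generate a global Lipschitz solution with constant energy, which is therefore dissipative. Fix a small $\epsilon$ and continue $u$ in this way after $t_*$. Then $E_{\bar u}\equiv E_u(0)$, whereas $E_u\le E_u(0)-3$ for $t\ge t_*$. Consequently
\[
\int_0^Te^{-\lambda t}(E_u-E_{\bar u})\,dt\le C-3\int_0^Te^{-\lambda t}dt,
\]
with $C$ independent of $\lambda$ and $T$. The last integral is at least $(1-e^{-1})/(\lambda+1/T)$, so the right-hand side is negative when $\lambda+1/T$ is small enough. The scaling $u\mapsto cu(ct,x)$ gives the statement for every value of $\|u_0\|_{H^1}$.
\end{proof}

\end{document}
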